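\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\numberwithin{equation}{section}
\def\Sp{\operatorname{Sp}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Gal{\operatorname{Gal}}
\def\Jord{\operatorname{Jord}}
\def\cInd{\operatorname{c-Ind}}
\def\diag{\operatorname{diag}}
\def\ev{\operatorname{ev}}
\def\Sh{\operatorname{Sh}}
\def\St{\operatorname{St}}
\def\tr{\operatorname{tr}}
\def\cL{\mathcal L}
\def\cV{\mathcal V}
\def\bJ{\mathbf J}
\def\bl{\boldsymbol\lambda}
\def\wt{\widetilde}

\begin{document}

\title[Simple cuspidals of metaplectic covers]{Simple cuspidal representations of metaplectic covers of symplectic groups: Jordan set and Langlands parameter}
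\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-archimedean local field of odd residual characteristic $p$. We determine the Jordan set of every simple cuspidal representation of a metaplectic cover of $\Sp(2N,F)$ of any degree $n$ prime to $p$. The case $n=1$ is a theorem of Blondel, Henniart and Stevens. For the representation attached to an arbitrary cuspidal type, we prove that the odd part of $n$ only rescales the reducibility points. If $F$ is $p$-adic and $4\nmid n$, the Jordan set is therefore described by a Langlands parameter.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $F$ be a non-archimedean local field of odd residual characteristic $p$, and let $\pi$ be a cuspidal representation of $G=\Sp(2N,F)$. (Representations are smooth and complex, and cuspidal ones are irreducible.) The Jordan set of $\pi$ lists the pairs $(\tau,s)$, with $\tau$ a self-dual cuspidal representation of some $\GL(k,F)$ and $s\ge1$, for which $\tau|\det|^s\otimes\pi$ induces reducibly. For $p$-adic $F$, the work of Arthur \cite{Ar} and M\oe glin \cite{Mo} turns this list into the Langlands parameter of $\pi$.

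Blondel, Henniart and Stevens \cite{BHS2} found the Jordan set when $\pi$ is simple in the sense of Gross and Reeder \cite{GR}. It consists of a ramified quadratic character and a simple cuspidal representation of $\GL(2N,F)$, which is singled out by a Gauss sum. Adrian and Kaplan \cite{AK} and Oi \cite{Oi} had obtained equivalent results in characteristic zero. The parameter in odd positive characteristic is given in \cite{BHS3}, dyadic fields are treated by Henniart and Oi \cite{HO}, and epipelagic representations by Tam \cite{Tam}. For a general $\pi$, the Jordan set is computed up to unramified twists in \cite{BHS1}.

These results all concern the linear group, but the question makes sense for its $n$-fold metaplectic covers. For $n=2$ the theta correspondence relates it to odd orthogonal groups \cite{GS,HM}. For $n>2$ the usual tools (endoscopic transfer, the theta correspondence, uniqueness of Whittaker models) are missing, and we know of no earlier determination of the Jordan set of a simple cuspidal. In particular M\oe glin's bound on the size of the Jordan set cannot be invoked, so every self-dual inertial class has to be examined.

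\medskip
We treat all degrees $n$ prime to $p$. Put $r=n/\gcd(n,2)$; the threshold $s\ge1$ is then replaced by $s\ge 1/r$.

Our first result, Theorem \ref{simple}, gives the exact Jordan set of a simple cuspidal. It always contains a pair $(\sigma,1/r)$, where $\sigma$ is a simple cuspidal representation of the cover of $\GL(2N,F)$. There is one more pair, on the cover of $\GL(1,F)$, if $n$ is odd, and none if $n$ is even. The Gauss sum of \cite{BHS2} is replaced by one of three expressions, according to the value of $\gcd(n,4)$.

Our second result, Theorem \ref{odd}, applies to the representation built from any cuspidal type of Stevens \cite{S5}. Write $n=n_0n'$, with $n_0$ a power of $2$ and $n'$ odd. We give a canonical bijection between the self-dual cuspidal representations of the covers of $\GL(k,F)$ of degrees $n_0$ and $n$, under which every reducibility point is divided by $n'$. No unramified twist is left undetermined. For $F$ a $p$-adic field and $4\nmid n$, the Jordan set is consequently equivalent to a discrete Langlands parameter of dimension $2N+1$ if $n$ is odd, and $2N$ if $n$ is even (Corollary \ref{parameter}).

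\medskip
As in \cite{BB,BHS2}, we locate the reducibility points by normalizing the two generators of a Hecke algebra. In the linear group these belong to two adjacent walls on a line in the building. In the metaplectic group only one wall in $r$ survives. Each surviving wall has a compact stabilizer, over which the extension splits, so its quadratic relation can be read off, sign included, in the linear group. The idea of moving a type across the other walls goes back to Morris \cite{Mor} and is developed in \cite{AFMO}. The corresponding rescaling of the affine Weyl group is familiar for principal series \cite{Sav,GGK}.

Let us state the limits of these results. We do not treat $p=2$ or $p\mid n$. We do not prove that cuspidal types exhaust the cuspidal representations of the cover of $G$. When $4\mid n$ we obtain Jordan sets but attach no Galois representation to them.

Section \ref{method} proves a general formula for the reducibility point. Section \ref{oddsection} removes the odd part of $n$. Section \ref{simplesection} deals with simple cuspidals, and Section \ref{Langlands} with Langlands parameters.

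\section{Framework and method}\label{method}

\subsection{The metaplectic extensions}
Write $\mathfrak o_F$, $\mathfrak p_F$, $k_F$ for the ring of integers of $F$, its maximal ideal and its residue field, and put $q=|k_F|$. For an $F$-space $X$ of dimension at least $2$, the tame symbol defines Matsumoto's central extension of $\SL(X)$ by $k_F^\times$ \cite{Ma}, on which $\GL(X)$ acts by conjugation. The inverse image of a subgroup $A$ is written $\wt A$. The extension splits uniquely over pro-$p$ subgroups, hence over unipotent radicals, and we use these splittings without mention.

\begin{Lemma}\label{sections}
Over the stabilizer in $\SL(X)$ of a lattice $L$ there is a unique splitting $g\mapsto[g]_L$. We have $h[g]_Lh^{-1}=[hgh^{-1}]_{hL}$ for $h\in\GL(X)$. If $\mathfrak p_FL\subset L'\subset L$ and $g$ stabilizes $L$ and $L'$, then
\[ [g]_{L'}=\det(g\mid L/L')\,[g]_L .\]
\end{Lemma}

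\begin{proof}
For existence see \cite[\S0.1]{KP}. The stabilizer has no non-trivial character of order prime to $p$, which gives uniqueness and equivariance. The ratio $[g]_{L'}[g]_L^{-1}$ is a character of order prime to $p$ of a parahoric subgroup, so it is determined on diagonal matrices in an adapted basis. There it is the commutator with $\diag(\varpi_F,\dots,\varpi_F,1,\dots,1)$, where $\varpi_F$ is a uniformizer. This is $\det(g\mid L/L')^{\pm1}$ by \emph{loc.\ cit.}, and we normalize the tame symbol so that the exponent is $1$.
\end{proof}

If $X$ is symplectic, $\wt{\Sp}(X)$ is the universal topological central extension with kernel of order prime to $p$ \cite{Ma,Moo}. We fix a character $\omega$ of $k_F^\times$, of order $n$, and put
\[ r=n/\gcd(n,2).\]
A representation is \emph{genuine} (or $\omega$-genuine) if $k_F^\times$ acts by $\omega$. The genuine representations are thus representations of the $n$-fold metaplectic cover. For the basic theory of induction and Jacquet modules in this setting we refer to \cite{BJ,KS}.

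Let $G=\Sp(V)$ with $\dim V=2N$. Let $W$ be a space of dimension $k$, and put $X=(W\oplus W^*)\perp V$ and $H=\Sp(X)$. The stabilizer of $W$ is $P=MU$, with $M=\GL(W)\times G$ and opposite $MU^-$. Since $G$ is perfect, $\wt G$ commutes with $\wt{\Sp}(W\oplus W^*)$. Let $N_W$ be the normalizer of $\GL(W)$ in $\Sp(W\oplus W^*)$. A representation of $\wt{\GL}(W)$ is \emph{self-dual} if its class is fixed by $N_W$.

For genuine cuspidal representations $\tau$ of $\wt{\GL}(W)$ and $\pi$ of $\wt G$, let $I(s)$ be the normalized induction of $\tau|\det|^s\otimes\pi$ to $\wt H$. The \emph{Jordan set} $\Jord(\pi)$ is the set of pairs $(\tau,s)$, for all $k$, such that $\tau$ is self-dual, $s\ge1/r$ and $I(s)$ is reducible.

\subsection{Cuspidal types}
Let $(J_V,\lambda_V)$ be a cuspidal type in $G$ \cite{S5}, \cite[\S1.6]{BHS1}. It is built on a maximal skew semisimple stratum $[\Lambda_V,-,0,\beta_V]$. We have $\lambda_V=\kappa\otimes\rho_V$, where $\kappa$ is a beta-extension of a representation $\eta$ of $J_V^1$ and $\rho_V$ is a cuspidal representation of $J_V/J_V^1$. Fix a lattice $L_V$ in $\Lambda_V$. Define a genuine representation of $\wt J_V$ by $\tilde\lambda_V([g]_{L_V})=\lambda_V(g)$, and put
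\[ \pi_\omega=\cInd_{\wt J_V}^{\wt G}\tilde\lambda_V .\]

\begin{Lemma}
The intertwining of $\tilde\lambda_V$ is $\wt J_V$. Hence $\pi_\omega$ is irreducible and cuspidal.
\end{Lemma}

\begin{proof}
We recall Stevens's argument, to show that it involves only pro-$p$ groups. Let $G_\beta$ be the centralizer of $\beta_V$ in $G$. The intertwining of $\eta$ is $J^1_VG_\beta J^1_V$, with one-dimensional intertwining spaces, and $G_\beta$ intertwines the restriction of $\kappa$ to any pro-$p$ Sylow subgroup \cite[\S\S3--4]{S5}. So we may assume that an element $g$ intertwining $\tilde\lambda_V$ lies over $G_\beta$. An intertwining operator then has the form $A\otimes B$, where $A$ intertwines $\eta$.

Suppose $g\notin\wt J_V$. Then $g$ moves the vertex of the building of $G_\beta$ fixed by $J_V\cap G_\beta$. So the pro-$p$ group $\mathcal N=J_V\cap g(J_V^1\cap G_\beta)g^{-1}$ maps onto a non-trivial unipotent radical in $J_V/J_V^1$. By uniqueness, $A$ intertwines $\kappa$ on $\mathcal N$. Hence $B$ is an $\mathcal N$-map between $\rho_V$ and a trivial representation, and it vanishes by cuspidality.
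\end{proof}

Now let $(J_W,\lambda_W)$ be a maximal simple type in $\GL(W)$ \cite{BK}. Let $E$ be its field, with ramification index $e$ and uniformizer $\varpi_E$, so that $J_W/J_W^1\simeq\GL(f,k_E)$. Put $t=k/e$, the valuation of $\det\varpi_E$, and put $\bJ_m=\langle\varpi_E^m\rangle J_W$ for $m\ge1$. Let $L_W^i=\varpi_E^iL_W^0$ be the lattice chain of the type, and let $L_{W^*}^i$ be the dual of $L_W^{-i}$. The character
\[ \omega_W(x)=\omega\bigl(\det\nolimits_{k_F}(x\mid L_W^0/L_W^1)\bigr)\]
of $J_W$ is inflated from $\omega\circ N_{k_E/k_F}\circ\det$, so it has order $n$. By Lemma \ref{sections}, any genuine representation $\tilde\lambda_W$ of $\wt J_W$ satisfies
\begin{equation}\label{twist}
\tilde\lambda_W\bigl([x]_{L_W^i\oplus L_{W^*}^{i'}}\bigr)=\omega_W(x)^{i-i'}\,\tilde\lambda_W\bigl([x]_{L_W^0\oplus L_{W^*}^0}\bigr).
\end{equation}
We call $\tilde\lambda_W$ a genuine maximal simple type if these pull-backs are maximal simple types. By \eqref{twist}, conjugation by $\varpi_E$ twists it by $\omega_W^{\pm2}$.

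We use the following results of Zou \cite{Zou}. Every genuine cuspidal representation of $\wt{\GL}(W)$ contains a genuine maximal simple type, unique up to conjugacy. The intertwining of this type is its stabilizer in $\wt\bJ_1$. Compact induction is a bijection from its extensions to this stabilizer onto the cuspidal representations containing it.

Say that $\lambda_W$ is self-dual if an element of $N_W\smallsetminus\GL(W)$ normalizes it.

\begin{Lemma}\label{selfdual}
{\rm(i)} If $\tau$ is self-dual, the pull-backs of its type have the form $\lambda_W\omega_W^i$ with $\lambda_W$ self-dual.

{\rm(ii)} If $\lambda_W$ is self-dual and $\lambda_W\omega_W^{2i}\simeq\lambda_W$, then $r\mid i$.
\end{Lemma}

\begin{proof}
(i) By uniqueness of the type, some $w\in N_W\smallsetminus\GL(W)$ normalizes it and exchanges the two lattice chains. This element inverts $\omega_W$. As it respects duality, it sends $L_W^0\oplus L_{W^*}^0$ to some $L_W^{-c}\oplus L_{W^*}^c$. By \eqref{twist}, a pull-back $\lambda$ satisfies ${}^w\lambda\simeq\lambda\omega_W^{\pm2c}$. So $w$ fixes $\lambda\omega_W^{\pm c}$.

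(ii) Write $\lambda_W=\kappa_W\otimes\rho$ with $\kappa_W$ a self-dual beta-extension \cite[\S1.8]{BHS1}. The cuspidal representation $\rho$ corresponds to a regular character $\phi$ of $k'^\times$, where $[k':k_E]=f$. Self-duality says that $\phi^\gamma=\phi^{-1}$ for some $\gamma\in\Gal(k'/k_F)$ whose square fixes $k_E$; then $\gamma^2=1$ by regularity.

Put $\alpha=\omega^{2i}\circ N_{k'/k_F}$. The hypothesis gives $\alpha=\phi^{\gamma'}\phi^{-1}$ with $\gamma'\in\Gal(k'/k_E)$. Applying $\gamma$ yields $\alpha=\alpha^{-1}$. Suppose $\alpha\ne1$. Then $4$ divides $n$, hence $q-1$, and $\gamma'$ has order $2$. The Galois group is cyclic, so $\gamma\in\{1,\gamma'\}$. In both cases $\phi^4=1$, whence $\phi^q=\phi$. This contradicts $\phi^{\gamma'}\neq\phi$. So $\alpha=1$, that is, $r\mid i$.
\end{proof}

\subsection{A line of covers in the linear group}\label{line}
From now on $\lambda_W$ is self-dual. Let $D$ be the normalizer in $N_W$ of its simple character. It fixes $\lambda_W$ and contains $\bJ_1$ with index $2$. Put $J_M=J_W\times J_V$.

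Stevens \cite[\S\S6--7]{S5} and Miyauchi--Stevens \cite{MS} construct covers of $(J_M,\lambda_W\otimes\lambda_V)$, in the sense of \cite{BK1}; see also \cite[\S3]{BHS1}. They start from a skew semisimple stratum in $\End_F(X)$ whose element $\beta_X$ preserves $W$, $V$ and $W^*$. By transfer of semisimple characters we may let the lattice sequence vary. In terms of lattice functions, we consider
\[ \cL_y(v)=\cL_W\bigl(v-\tfrac y{2e}\bigr)\oplus\cL_V(v)\oplus\cL_{W^*}\bigl(v+\tfrac y{2e}\bigr)\qquad(y,v\in\mathbb R),\]
where $\cL_W$, $\cL_V$, $\cL_{W^*}$ run through the lattices of the two types. Let $K_y$ be the stabilizer of $\cL_y$ in $H$. The group $D$ permutes the $\cL_y$, and $D/J_W$ acts on the $y$-line as the group generated by the reflections in the integers. Let $s_j\in D$ represent the reflection in $j\in\mathbb Z$.

For rational $y\in(0,1)$ the decomposition of $X$ is exactly subordinate to the stratum, and the group carrying the cover is
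\[ J_y=(H^1(\beta_X,\cL_y)\cap U^-)\,J_M\,(J^1(\beta_X,\cL_y)\cap U)\subset K_y .\]
We define $J_y$ for all $y\in\mathbb Q\smallsetminus\mathbb Z$ by $J_{dy}=dJ_yd^{-1}$ for $d\in D$. Put $J_y^+=J_y\cap U$ and $J_y^-=J_y\cap U^-$. We need two properties of these groups.
\begin{enumerate}
\item[(C1)] As $y$ increases, $J_y^+$ increases to $U$ and $J_y^-$ decreases to $\{1\}$.
\item[(C2)] Let $\mu$ be a twist of $\lambda_W$ by a character of $J_W/J_W^1$. Then $\mu\otimes\lambda_V$ extends to a representation of $J_y$ trivial on $J_y^\pm$. Its intertwining in $H$ is $J_yD_\mu J_y$, where $D_\mu$ is the stabilizer of $\mu$ in $D$.
\end{enumerate}
Within $(0,1)$, property (C1) follows from the definition of $H^1$ and $J^1$. Indeed these are assembled from the $\cL_y$-filtrations of the centralizers of approximations to $\beta_X$, at levels independent of $y$, and the filtration of $\operatorname{Lie}U$ increases with $y$. Across an integer, (C1) is \cite[Lemma 7.11]{S5}. For (C2) see \cite[\S\S6.1--6.3]{S5} and \cite[Theorem 1.2]{MS}.

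Suppose that $s_j$ fixes $\mu$, and let $\hat\mu$ be one of the two extensions of $\mu$ to $\langle s_j\rangle J_W$. Take $y$ so close to $j$ that $K_y\subset K_j$. By (C2), the Hecke algebra of $(J_y,\mu\otimes\lambda_V)$ in $K_j$ has dimension $2$. It is generated by the self-adjoint function with support $J_ys_jJ_y$ and value $\hat\mu(s_j)\otimes1$ at $s_j$. A unique positive multiple $T$ of this function satisfies a relation
\begin{equation}\label{quadratic}
(T-q^{c})(T+q^{-c})=0,\qquad c\in\mathbb R .
\end{equation}
We call $c=c_j(\hat\mu)$ the \emph{signed parameter}. The other extension of $\mu$ has the opposite signed parameter, and conjugating $j$ and $\hat\mu$ by $D$ does not change it. The proof of Lemma \ref{cross}(ii) below, with $\omega=1$, shows that any $y$ with $|y-j|<1$ gives the same value.

\subsection{The walls of a genuine type}
Fix $v_0$ with $\cL_V(v_0)=L_V$, and let $[\ ]_y$ be the splitting over $K_y$ attached to the lattice $\cL_y(v_0)$. For $j\in\mathbb Z$ this lattice is $L_W^i\oplus L_V\oplus L_{W^*}^{i'}$, with $i'-i-j$ independent of $j$. By Lemma \ref{selfdual}(i) and \eqref{twist}, the type of a self-dual $\tau$ therefore satisfies
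\begin{equation}\label{walls}
\tilde\lambda_W([x]_j)=(\lambda_W\omega_W^{a-j})(x)\qquad(x\in J_W,\ j\in\mathbb Z)
\end{equation}
for some self-dual $\lambda_W$ and some integer $a$.

The element $s_j$ fixes $\lambda_W$, inverts $\omega_W$ and preserves $[\ ]_j$. By Lemma \ref{selfdual}(ii), it fixes $\tilde\lambda_W$ if and only if $j\in a+r\mathbb Z$. We call these integers the \emph{walls} of $\tilde\lambda_W$. Put $D_{a,m}=\langle s_a,s_{a+m}\rangle J_W$. The stabilizer of $\tilde\lambda_W$ in $\wt D$ is $\wt D_{a,r}$, and $\tau=\cInd\bl$ for an extension $\bl$ of $\tilde\lambda_W$ to $\wt\bJ_r$.

Self-duality of $\tau$ means that $\bl$ extends to a representation $\hat\lambda$ of $\wt D_{a,r}$. This group is the amalgam of the inverse images of $\langle s_a\rangle J_W$ and $\langle s_{a+r}\rangle J_W$ over $\wt J_W$. So $\hat\lambda$ is given by independent extensions at $a$ and at $a+r$. The four choices produce the two self-dual representations containing $\tilde\lambda_W$. For each wall $j$ we put
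\[ c_j(\hat\lambda)=c_j(\hat\lambda\circ[\ ]_j),\]
a number computed in the linear group.

Put $\tilde\lambda=\tilde\lambda_W\otimes\tilde\lambda_V$. By (C2) it extends to $\wt J_y$, trivially on $J_y^\pm$. For a genuine representation $\cV$ of $\wt H$, put $\cV_y=\Hom_{\wt J_y}(\tilde\lambda,\cV)$. Averaging over $J_{y'}$ defines a map $A_{y',y}:\cV_y\to\cV_{y'}$. By (C1), it is the average over $J_{y'}^+$ if $y'>y$, and over $J_{y'}^-$ if $y'<y$. Hence $A_{y'',y'}A_{y',y}=A_{y'',y}$ whenever $y'$ lies between $y$ and $y''$.

For a wall $j$, choose a lift $\tilde s_j$ of $s_j$. The formula $S_j\varphi=\tilde s_j^{-1}\circ\varphi\circ\hat\lambda(\tilde s_j)$ defines isomorphisms $\cV_y\to\cV_{2j-y}$, compatible with the maps $A$. We put
\[ T_j^y=A_{y,2j-y}\,S_j\in\End(\cV_y).\]

\begin{Lemma}\label{cross}
{\rm(i)} If no wall lies between $y$ and $y'$, then $A_{y,y'}A_{y',y}$ is a positive scalar independent of $\cV$.

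{\rm(ii)} Let $j$ be a wall with $|y-j|<r$. A positive multiple of $T_j^y$, independent of $\cV$, satisfies \eqref{quadratic} with $c=c_j(\hat\lambda)$.

{\rm(iii)} The natural map $\cV_y\to\Hom_{\wt J_M}(\tilde\lambda,\cV_U)$ is bijective.
\end{Lemma}

\begin{proof}
(i) Each real $z$ has a neighbourhood on which $K_y\subset K_z$. After subdividing, we may assume that $K_y$ and $K_{y'}$ lie in $K_z$, where $z$ is not a wall. Through $[\ ]_z$ the space $\cV$ becomes a representation of $K_z$, and $\tilde\lambda$ becomes $\mu\otimes\lambda_V$ with $\mu$ as in (C2). Since $z$ is not a wall, $D_\mu\cap K_z=J_W$. So the Hecke algebra of $(J_y,\mu\otimes\lambda_V)$ in $K_z$ is $\mathbb C$, and $A_{y,y'}A_{y',y}$ is a scalar.

To find its sign, use the unitary representation of $K_z$ induced from $(J_y,\mu\otimes\lambda_V)$. There the two maps are adjoint. Moreover $A_{y',y}$ does not kill the functions supported on $J_y$, as one sees by evaluating at $1$. So the scalar is positive.

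(ii) Take $y_0$ between $j$ and $y$, with $K_{y_0}\subset K_j$. Through $[\ ]_j$, the operator $T_j^{y_0}$ is a positive multiple of the action of the function in \eqref{quadratic}. Next,
\[ T_j^yA_{y,y_0}=A_{y,y_0}\,A_{y_0,2j-y_0}\,\bigl(A_{2j-y_0,2j-y}\,A_{2j-y,2j-y_0}\bigr)\,S_j .\]
By (i), this is a positive multiple of $A_{y,y_0}T_j^{y_0}$, and $A_{y,y_0}$ is invertible.

(iii) By (ii), the operators $T_j^y$ with $y$ near $j$ are invertible. Together with (i), this shows that all the $A_{y',y}$ are bijective. By (C1), the direct limit of the $\cV_y$ as $y\to+\infty$ is $\Hom_{\wt J_M}(\tilde\lambda,\cV_U)$.
\end{proof}

\subsection{The reducibility point}

\begin{Theorem}\label{formula}
Let $\tau$ be a self-dual genuine cuspidal representation of $\wt{\GL}(W)$, with $a$ and $\hat\lambda$ as above, and let $\pi=\pi_\omega$. For real $s$, the representation $I(s)$ is reducible if and only if $|s|$ equals
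\[ s(\tau,\pi_\omega)=\frac{|c_a(\hat\lambda)+c_{a+r}(\hat\lambda)|}{rt}.\]
\end{Theorem}

\begin{proof}
Put $b=a+r$ and fix $y$ between $a$ and $b$. Let $T_a$, $T_b$ be the normalized operators of Lemma \ref{cross}(ii), with signed parameters $c_a$, $c_b$. The element $\zeta=\tilde s_b\tilde s_a$ generates $\wt\bJ_r$ modulo $\wt J_W$. The Hecke algebra of $\tilde\lambda$ in $\wt M$ is $\mathbb C[Z^{\pm1}]$, where $Z\varphi=\zeta^{-1}\circ\varphi\circ\bl(\zeta)$.

In $T_aT_b$ there are two averages. One is over $J_y^+$. The other is over $J_y^-$, and becomes an average over a subgroup of $U$ after conjugation by $s_a$. Both disappear in $\cV_U$. So, under the identification of Lemma \ref{cross}(iii), $T_aT_b$ is a positive multiple of $Z$.

The normalized Jacquet module of $I(s)$ has the two constituents $\tau|\det|^{\pm s}\otimes\pi$, and each contains $\tilde\lambda$ once. Hence $I(s)_y$ has dimension $2$, and $T_aT_b$ has eigenvalues $Cq^{\pm rts}$ on it, for a constant $C>0$. Every irreducible subquotient of $I(s)$ has a non-zero Jacquet module. So $I(s)$ is irreducible if and only if $I(s)_y$ is a simple module over the Hecke algebra $\mathcal H$ of $(\wt J_y,\tilde\lambda)$ in $\wt H$.

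We claim that $T_a$ and $T_b$ generate $\mathcal H$. For $s\in\mathbb C$, evaluation at $1$ gives a linear form $\ev$ on $I(s)_y$. There is $\varphi_1\in I(s)_y$ supported on $\wt P\wt J_y$ with $\ev(\varphi_1)=1$. Since $s_a^{-1}\notin PU^-$, we have $\ev(T_a\varphi_1)=0$, and then \eqref{quadratic} gives $\ev(T_a^2\varphi_1)=1$. Thus $\ev$ and $\ev\circ T_a$ form a basis of the dual of $I(s)_y$. In particular $T_a$ is not scalar on $I(s)_y$.

Now $\mathcal H$ identifies with $\mathcal P_y$, where $\mathcal P=\cInd_{\wt J_y}^{\wt H}\tilde\lambda$. As $\mathcal P_U$ is finitely generated, Lemma \ref{cross}(iii) shows that $\mathcal H$ is a finitely generated $\mathbb C[Z^{\pm1}]$-module. By Frobenius reciprocity, a homomorphism from it to a one-dimensional module has the form $h\mapsto\ev(h\varphi)$, with $\varphi\in I(s)_y$ for some $s\in\mathbb C$. If such a homomorphism kills $1$ and $T_a$, then $\varphi=0$. Hence $1$ and $T_a$ generate the module $\mathcal H$, which proves the claim.

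Let $s$ be real. If $T_b$ were scalar on $I(s)_y$, the ratio of the eigenvalues of $T_aT_b$ would be negative, which it is not. So $T_a$ and $T_b$ have spectra $\{q^{c_a},-q^{-c_a}\}$ and $\{q^{c_b},-q^{-c_b}\}$. Taking determinants gives $C=1$.

Two $2\times2$ matrices have a common eigenvector if and only if their commutator has determinant $0$. This determinant depends only on their spectra and on the trace of their product, and it is quadratic in that trace. Comparing with triangular matrices, we find that $I(s)$ is reducible if and only if $q^{rts}+q^{-rts}$ equals
\[ q^{c_a+c_b}+q^{-c_a-c_b}\qquad\text{or}\qquad-q^{c_a-c_b}-q^{c_b-c_a}.\]
The second value is negative, and the theorem follows.
\end{proof}

For $\omega=1$ this is the method of \cite[\S1]{BHS2}.

\section{The odd part of the degree}\label{oddsection}

Write $\omega=\omega_0\omega'$, where $\omega_0$ has order $n_0$, a power of $2$, and $\omega'$ has odd order $n'$. Then $r=r_0n'$, where $r_0=n_0/\gcd(n_0,2)$. We keep the notation of \S\ref{line}.

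\begin{Lemma}\label{theta}
For $a\in\mathbb Z$, the group $\wt D_{a,n'}$ has a unique $\omega'$-genuine character $\vartheta_a$ with $\vartheta_a^{n'}=1$. It is trivial on $[\langle s_j\rangle J_W]_j$ for all $j\in a+n'\mathbb Z$.
\end{Lemma}

\begin{proof}
For $j=a$ and $j=a+n'$, take the $\omega'$-genuine character trivial on $[\langle s_j\rangle J_W]_j$. By \eqref{twist} these two agree on $\wt J_W$, so they define a character of the amalgam. The assertion for other $j$ follows by conjugation.

Two characters as in the statement differ by a character $\alpha$ of $D_{a,n'}$ with $\alpha^{n'}=1$. On $J_W$ it comes from a character of $k_E^\times$ of order dividing $q-1$, which is therefore invariant under $\Gal(k_E/k_F)$. So $s_a$ both fixes and inverts $\alpha|_{J_W}$, and $\alpha|_{J_W}$ is trivial. Since $s_j^2\in J_W$ and $n'$ is odd, $\alpha=1$.
\end{proof}

Let $\tau_0=\cInd\bl_0$ be a self-dual $\omega_0$-genuine cuspidal representation of $\wt{\GL}(W)$, and let $a$ be a wall of its type. Put
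\[ \bl=(\bl_0\vartheta_a)|_{\wt\bJ_r},\qquad\tau=\cInd_{\wt\bJ_r}^{\wt{\GL}(W)}\bl .\]
The restriction of $\bl$ to $\wt J_W$ is $\omega$-genuine, and it satisfies \eqref{walls} with the same $\lambda_W$ and $a$ as that of $\bl_0$. If $\hat\lambda_0$ extends $\bl_0$ to $\wt D_{a,r_0}$, then $\hat\lambda=\hat\lambda_0\vartheta_a$ extends $\bl$ to $\wt D_{a,r}$. So $\tau$ is cuspidal and self-dual.

The character $\vartheta_a$ depends only on $a$ modulo $n'$. The group $\wt\bJ_{r_0}$ normalizes $\bl_0$ and acts on the line through the translations by $2r_0\mathbb Z$, so it permutes the classes modulo $n'$ transitively. By the uniqueness in Lemma \ref{theta}, $\tau$ therefore depends only on $\tau_0$. In particular it does not depend on the type in $G$.

\begin{Theorem}\label{odd}
The map $\tau_0\mapsto\tau$ is a bijection from the self-dual $\omega_0$-genuine cuspidal representations of $\wt{\GL}(W)$ onto the self-dual $\omega$-genuine ones. For every cuspidal type in $G$,
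\[ s(\tau,\pi_\omega)=\frac1{n'}\,s(\tau_0,\pi_{\omega_0}).\]
In particular, $(\tau_0,s)\mapsto(\tau,s/n')$ is a bijection from $\Jord(\pi_{\omega_0})$ onto $\Jord(\pi_\omega)$.
\end{Theorem}

\begin{proof}
Let $\tau=\cInd\bl$ be self-dual and $\omega$-genuine. Its type $\tilde\lambda_W$ determines the walls $a+r\mathbb Z$, hence $\vartheta_a$, hence the $\omega_0$-genuine type $\tilde\lambda_W\vartheta_a^{-1}$. The two self-dual extensions of the latter differ by the quadratic character of $\bJ_{r_0}/J_W$. This character stays non-trivial on $\bJ_r$, because $n'$ is odd. So exactly one of the two extensions gives $\bl$. The construction commutes with conjugation, and the map is bijective.

By Lemma \ref{theta}, $\hat\lambda$ and $\hat\lambda_0$ have the same pull-back through $[\ ]_j$ for $j=a$ and for $j=a+r$. So they have the same signed parameters at these two walls. The difference $r-r_0$ is a multiple of $2r_0$. Thus an element of $\wt\bJ_{r_0}$, a group on which $\hat\lambda_0$ is defined, carries $a+r_0$ to $a+r$. It follows that
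\[ c_a(\hat\lambda)=c_a(\hat\lambda_0),\qquad c_{a+r}(\hat\lambda)=c_{a+r}(\hat\lambda_0)=c_{a+r_0}(\hat\lambda_0).\]
Now apply Theorem \ref{formula} to $\omega$ and to $\omega_0$.
\end{proof}

Suppose that $n$ is odd and that $\tau_0=\epsilon$ is a character of $F^\times$ with trivial square. Then $\tau$ is the irreducible genuine representation of $\wt{\GL}(1,F)$ on which $\tilde x^n$ acts by $\epsilon(x)$, for every lift $\tilde x$ of $x\in F^\times$. Indeed, $s_a$ conjugates $\tilde x$ to $\tilde x^{-1}$ modulo $k_F^\times$. Hence $\vartheta_a(\tilde x^n)$ has trivial square, so it equals $1$. We denote this representation by $\epsilon_\omega$.

\section{Simple cuspidals}\label{simplesection}

\subsection{Notation}
We follow \cite[\S2]{BHS2}. Let $V=F^{2N}$ with the standard antidiagonal symplectic form $h$, and let $I^1$ be the standard pro-$p$ Iwahori subgroup of $\GL(V)$. Let $\psi$ be a character of $F$ of conductor $\mathfrak p_F$. Let $\delta$ be the quadratic character of $k_F^\times$, also viewed on $\mathfrak o_F^\times$, and put
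\[ \xi=q^{-1/2}\sum_{u\in k_F^\times}\delta(u)\psi(u),\qquad\text{so that }\ \xi^2=\delta(-1).\]

Let $\beta\in\operatorname{Lie}G$ have units in the positions $(i+1,i)$, an entry of valuation $-1$ in position $(1,2N)$, and zeros elsewhere. Put $\psi_\beta(x)=\psi(\tr\beta(x-1))$. Let $\chi$ be a character of the centre $\{\pm1\}$ of $G$, and let $L$ be a lattice in the chain stabilized by $I^1$. We apply the construction of Section \ref{method} to
\[ J_V=\{\pm1\}(I^1\cap G),\qquad\lambda_V=\chi\otimes\psi_\beta,\qquad L_V=L .\]
The resulting representations $\pi_\omega=\pi_\omega(\chi,\beta)$ are the genuine \emph{simple cuspidals}. By \cite[\S4.7]{BHS2}, every affine generic character is conjugate to one of those used here.

When $k=2N$ we take $X=V\oplus V\oplus V$, with the form $h(x_1,x_3')+h(x_2,x_2')+h(x_3,x_1')$. An element $x$ of $\GL(W)=\GL(V)$ is then $\diag(x,1,{}^ax^{-1})$, where ${}^ax$ is the adjoint of $x$. Put
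\[ w_0=\begin{pmatrix}&&1\\&1&\\1&&\end{pmatrix},\qquad w_1=\begin{pmatrix}&&\beta\\&1&\\-\beta^{-1}&&\end{pmatrix}.\]
We may take $s_0=w_0$ and $s_1=w_1$. The splittings $[\ ]_0$ and $[\ ]_1$ are those attached to $L\oplus L\oplus L$ and $L\oplus L\oplus\beta^{-1}L$. Since $w_1w_0=\beta$ in $\GL(W)$, we obtain a lift of $\beta$,
\[ \tilde\beta=[w_1]_1[w_0]_0 .\]
The group $J_W=\mathfrak o_F^\times I^1$ carries two self-dual types above $\psi_{2\beta}$, namely $\mu_i=\delta^i\otimes\psi_{2\beta}$ for $i\in\mathbb Z/2\mathbb Z$.

\subsection{The signed parameters}\label{parameters}
We collect what is known in the linear group, for $\lambda_V$ as above and an arbitrary self-dual $\lambda_W$.

By \cite[\S7.1]{S5} and \cite[\S3]{BHS1}, the number $q^{2|c_j|}$ is the parameter of a Hecke algebra of a finite classical group. This group is a factor of the reductive quotient, at $j$, of the centralizer of $\beta_X$. The algebra is that of the level zero part of the type, twisted by a character with trivial square which depends only on the strata and on $j$ modulo $2$.

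Since $F[\beta]$ has degree $2N$, the block of $\beta_X$ containing $W$ either meets $V$ trivially or contains it as a line over $E$. Let $E_0$ be the subfield of $E$ fixed by the adjoint involution. The finite group is a quasi-split $\mathrm U(2f)$ if $E/E_0$ is quadratic unramified. Otherwise it is $\Sp(2f)$, $\mathrm O^+(2f)$ or $\mathrm O(2f+1)$ over $k_E$. The parameters, due to Lusztig (see \cite{LS}, \cite[\S5]{BHS1}), are as follows.

If the group is unitary or $f>1$, then $|c_j|=t/4$. In the remaining cases the level zero part is one of the two characters of $k_E^\times$ with trivial square. For $\Sp(2)$, one of them gives $|c_j|=t/2$ and the other gives $0$. For $\mathrm O^+(2)$ both give $0$, and for $\mathrm O(3)$ both give $t/2$. These remaining cases are of three kinds.
\begin{enumerate}
\item[(a)] $E\ne F$ and the block meets $V$ trivially. The groups $\Sp(2)$ and $\mathrm O^+(2)$ alternate along the line.
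\item[(b)] $E=F$ and $k=1$. The group is always $\Sp(2)$. By \cite[\S3]{BHS2}, the type $\delta$ has $|c_j|=1/2$ for every $j$, so the trivial type has $c_j=0$ for every $j$.
\item[(c)] The block contains $V$. Then $k=2N$, $t=1$, and up to conjugacy $\lambda_W$ is $\mu_0$ or $\mu_1$.
\end{enumerate}
In case (c), the computations of \cite[\S\S4.4--4.5]{BHS2} give, for an extension $\hat\mu_i$ of $\mu_i$,
\begin{equation}\label{signs}
\begin{aligned}
c_0(\hat\mu_i)&=\tfrac12&&\text{if }\ \hat\mu_i(w_0)=\chi(-1)\delta(-2)^i,\\
c_1(\hat\mu_1)&=\tfrac12&&\text{if }\ \hat\mu_1(w_1)=\xi^{-1},\\
c_1(\hat\mu_0)&=0 .
\end{aligned}
\end{equation}
They are carried out there for one matrix $\beta$ per uniformizer of $F$. Any $\beta$ is conjugate to such a matrix by a diagonal similitude $d$ with unit entries, and conjugation by $\diag(d,d,d)$ transports \eqref{signs}.

\subsection{The inertial classes that contribute}
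In all cases $|c_j|\le t/2$. By Theorem \ref{formula}, a self-dual $\tau$ therefore occurs in $\Jord(\pi_\omega)$ if and only if
\begin{equation}\label{condition}
c_a(\hat\lambda)=c_{a+r}(\hat\lambda)=\pm t/2,
\end{equation}
and then $s(\tau,\pi_\omega)=1/r$. So only (a), (b) and (c) can contribute. By \eqref{walls}, the types at $a$ and $a+r$ are equal if $n$ is odd. They differ by the quadratic character of $k_E^\times$ if $n$ is even.

Case (a) never contributes. Indeed, if $r$ is odd, one of the two walls carries $\mathrm O^+(2)$. If $r$ is even, the two walls are conjugate and carry different characters, so one parameter vanishes.

Case (b) does not contribute when $n$ is even, because one of the two types is trivial. When $n$ is odd, Theorem \ref{odd} and \cite[\S3]{BHS2} show that it contributes exactly $(\epsilon_\omega,1/n)$. Here $\epsilon$ is the ramified quadratic character of $F^\times$ such that
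\begin{equation}\label{eps}
\epsilon(N_{F[\beta]/F}(\beta))=\delta(-1)^{N+1}.
\end{equation}

In case (c), \eqref{signs} requires that an odd wall carry $\mu_1$. If $r$ is odd, one of the two walls is odd and the other is even. If $r$ is even, one of them carries $\mu_0$, so both must be even. Thus in every case some even wall carries $\mu_n$. After conjugating, we may assume that $a=0$ and $\lambda_W=\mu_n$; the wall $r$ then carries $\mu_1$. This gives a single inertial class, and exactly one of its two self-dual members satisfies \eqref{condition}.

\subsection{Computation of the sign}
We identify that member by its value at $\tilde\beta^r$. Put $\tilde w_i=[w_i]_i$ and $\gamma=\tilde w_1^2$. We have $\tilde w_0^2=1$, and $\gamma=[-1]_1$ is a lift of $-1\in\GL(W)$. It has trivial square and commutes with $\tilde w_0$ and $\tilde w_1$. Moreover
\[ \tilde w_0\tilde\beta^{-1}\tilde w_0=\tilde\beta\gamma,\qquad\hat\lambda(\gamma)=\omega(-1)\delta(-1)^n,\]
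the second equality coming from \eqref{walls}.

Write $r=2m+i$ with $i\in\{0,1\}$, and put $\tilde s=\tilde\beta^m\tilde w_i\tilde\beta^{-m}$. This element represents the reflection in $r$ and lies in the image of $[\ ]_r$. The relations above give
\[ \tilde\beta^r=\tilde s\,\tilde w_0\,\gamma^m .\]
We may take both parameters in \eqref{condition} to be positive. By \eqref{signs} and the invariance of signed parameters under conjugation, this means
\[ \hat\lambda(\tilde w_0)=\chi(-1)\delta(-2)^n,\qquad
\hat\lambda(\tilde s)=\begin{cases}\xi^{-1}&\text{if $r$ is odd,}\\ \chi(-1)\delta(-2)&\text{if $r$ is even.}\end{cases}\]

If $n$ is odd, then $\hat\lambda(\gamma)=\delta(-1)=\xi^2$, and
\[ \hat\lambda(\tilde\beta^r)=\xi^{-1}\chi(-1)\delta(-2)\xi^{2m}=\chi(-1)\delta(2)\xi^n .\]
If $n\equiv2\pmod4$, then $\hat\lambda(\gamma)=\omega(-1)=\delta(-1)=\xi^{-2}$, and
\[ \hat\lambda(\tilde\beta^r)=\chi(-1)\xi^{-r}.\]
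If $4\mid n$, then $q\equiv1\pmod 4$ and $\omega^m$ has order $4$. So $\hat\lambda(\gamma)^m=(-1)^{(q-1)/4}=\delta(2)$, and
\[ \hat\lambda(\tilde\beta^r)=\delta(-2)\delta(2)=1 .\]

\subsection{The Jordan set}
We have proved the following.

\begin{Theorem}\label{simple}
Let $\omega$ be a character of $k_F^\times$ of order $n$, and put $r=n/\gcd(n,2)$. Let $\Theta$ be the genuine character of the inverse image of $\langle\beta^r\rangle\mathfrak o_F^\times I^1$ given by $\Theta([x]_0)=(\delta^n\otimes\psi_{2\beta})(x)$ for $x\in\mathfrak o_F^\times I^1$, and by
\[ \Theta(\tilde\beta^r)=\begin{cases}
\chi(-1)\,\delta(2)\,\xi^{n}&\text{if $n$ is odd,}\\
\chi(-1)\,\xi^{-n/2}&\text{if $n\equiv2\pmod4$,}\\
1&\text{if $4\mid n$.}\end{cases}\]
Let $\sigma_\omega=\sigma_\omega(\chi,\beta)$ be the cuspidal representation of $\wt{\GL}(2N,F)$ compactly induced from $\Theta$, and let $\epsilon$ be as in \eqref{eps}. Then
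\[ \Jord(\pi_\omega(\chi,\beta))=\begin{cases}
\{(\epsilon_\omega,1/n),\ (\sigma_\omega,1/n)\}&\text{if $n$ is odd,}\\
\{(\sigma_\omega,2/n)\}&\text{if $n$ is even.}\end{cases}\]
\end{Theorem}

For $n=1$ we recover the statement of \cite[Theorem 4.16]{BHS2}. For $4\mid n$ the answer involves neither $\chi$ nor a Gauss sum, because both walls are then even.

\section{Langlands parameters}\label{Langlands}

In this section $4\nmid n$. So $r=n'$ is odd, and $\omega_0$ is $1$ or $\delta$.

\subsection{Arbitrary cuspidal types}
Assume that $F$ has characteristic zero. If $n$ is odd, $\pi_{\omega_0}$ is a representation of $G$. Let $\phi$ be its parameter \cite{Ar}, which is orthogonal of dimension $2N+1$. If $n$ is even, $\pi_{\omega_0}$ is a representation of Weil's metaplectic group. Let $\phi$ be the parameter \cite{Ar,Is} of its theta lift, relative to $\psi$, to an orthogonal group in $2N+1$ variables \cite{GS}. It is discrete and symplectic of dimension $2N$.

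Given a self-dual $\tau$, let $\varrho(\tau)$ be the irreducible representation of the Weil group attached to the representation $\tau_0$ of Theorem \ref{odd}. For even $n$ we first untwist $\tau_0$ by the Weil factor of $\psi$. Write $\St_m$ for the irreducible $m$-dimensional representation of $\SL(2,\mathbb C)$.

\begin{Corollary}\label{parameter}
For every cuspidal type in $G$, the numbers $2rs$ for $(\tau,s)\in\Jord(\pi_\omega)$ are integers, and
\[ \phi=\bigoplus_{(\tau,s)\in\Jord(\pi_\omega)}\varrho(\tau)\otimes(\St_{2rs-1}\oplus\St_{2rs-3}\oplus\cdots),\]
where the inner sum runs over positive indices. In particular
\[ \sum_{(\tau,s)\in\Jord(\pi_\omega)}\lfloor r^2s^2\rfloor\dim\varrho(\tau)=\begin{cases}2N+1&\text{if $n$ is odd,}\\2N&\text{if $n\equiv2\pmod4$.}\end{cases}\]
\end{Corollary}

\begin{proof}
Theorem \ref{odd} reduces us to $n\le2$. For $n=1$ this is M\oe glin's theorem \cite{Mo}.

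For $n=2$ we recall the standard argument. The theta correspondence preserves Plancherel measures \cite[\S10]{GS}. So, with $\varrho=\varrho(\tau)$, the Plancherel measure of $I(s)$ has the same zeros and poles as
\[ \gamma(s,\varrho\otimes\phi)\,\gamma(-s,\varrho\otimes\phi)\,\gamma(2s,\operatorname{Sym}^2\varrho)\,\gamma(-2s,\operatorname{Sym}^2\varrho).\]
On $s\ge0$, a summand $\varrho\otimes\St_m$ of $\phi$ contributes a pole at $(m+1)/2$ and a zero at $(m-1)/2$. If $\varrho$ is orthogonal, the symmetric square contributes a pole at $1/2$ and a zero at $0$. On $s>0$ the Plancherel measure has no zero, and its poles are the reducibility points \cite{Li,KS}. Hence the $m$ that occur are exactly the positive integers among $2s_0-1,2s_0-3,\dots$, where $s_0=s(\tau,\pi_\omega)$.
\end{proof}

\subsection{Simple cuspidals and the power map}
The bijection of Theorem \ref{odd} preserves simple characters. A correspondence of Shimura type, as in \cite{FK}, should instead raise them to the $r$-th power. For simple cuspidals we can check that the Jordan set is also compatible with that normalization. Here $F$ may have any characteristic.

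Divide the inverse image of $F[\beta]^\times I^1$ by the kernel of $\Theta$ on $\wt I^1$. By \eqref{twist}, commutators in the quotient are central of order dividing $r$. As $r$ is odd, $g\mapsto\Theta(g^r)$ is a character, and it is $\omega_0$-genuine. Let $\Sh(\sigma_\omega)$ be the representation compactly induced from it, and put $\Sh(\epsilon_\omega)=\epsilon$. This is a definition on types; we claim no character identity.

\begin{Proposition}
The map $(\tau,s)\mapsto(\Sh(\tau),rs)$ sends $\Jord(\pi_\omega(\chi,\beta))$ onto $\Jord(\pi_{\omega_0}(\chi,r\beta))$.
\end{Proposition}

\begin{proof}
The character $\epsilon$ is the same for $\beta$ and for $r\beta$, since $r^{2N}$ is a square. Let $\Theta'$ be the character inducing $\sigma_{\omega_0}(\chi,r\beta)$. It agrees with $g\mapsto\Theta(g^r)$ on $\wt J_W$, so it remains to compare the values at $\tilde\beta$.

The lift of $r\beta$ used in Theorem \ref{simple} is $[r]_1\tilde\beta$, and $\Theta'([r]_1)=\delta(r)$ by \eqref{walls}. Hence $\Theta'(\tilde\beta)$ equals $\delta(r)\chi(-1)\delta(2)\xi$ if $n$ is odd, and $\delta(r)\chi(-1)\xi^{-1}$ if $n$ is even. In both cases we need $\xi^{r-1}=\delta(r)$, that is, that $(-1)^{(r-1)/2}r$ be a square in $k_F$. This integer is the square of a Gauss sum in $\mathbb Z[e^{2\pi i/r}]$, and $k_F$ contains a primitive $r$-th root of unity because $r\mid q-1$.
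\end{proof}

In this normalization, and for $F$ a $p$-adic field, the Langlands parameter read off from the Jordan set of $\pi_\omega(\chi,\beta)$ is thus that of $\pi_{\omega_0}(\chi,r\beta)$. For odd $n$, it is the parameter computed in \cite{BHS2} with $\beta$ replaced by $n\beta$.

\end{document}
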